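\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ocM{\overline{\mathcal{M}}}
\newcommand\fD{\mathfrak{D}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fP{\mathfrak{P}}
\newcommand\fU{\mathfrak{U}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
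\newcommand\bfc{\mathbf{c}}
\newcommand\un[1]{\underline{#1}}
\newcommand\LogSch{\mathfrak{LogSch}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Stable logarithmic maps by normalization]
{Stable logarithmic maps to Deligne--Faltings pairs by normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Abramovich and Chen that stable
log maps to a generalized Deligne--Faltings pair form an algebraic stack, finite
over the stack of ordinary stable maps. The forgetful morphism is exhibited as a
base change of a normalization. The proof does not assume the rank one case, and
needs no theory of minimal objects, no boundedness argument and no valuative
criterion.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

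Stable logarithmic maps were proposed by Siebert in 2001. Their moduli stacks
were constructed a decade later by Gross and Siebert \cite{GS}, by Chen
\cite{Chen}, and by Abramovich and Chen \cite{AC}. The theorem of \cite{AC}
concerns a projective target $Y$ with a generalized Deligne--Faltings log
structure, such as that of a simple normal crossings divisor. It says that stable
log maps to $Y$ with numerical data $\Gamma$ form a logarithmic algebraic stack
$\cK_\Gamma(Y)$, which is representable and finite over the stack of stable maps
to the underlying scheme $\un Y$, and hence proper.

The proof in \cite{AC} is a formal reduction to rank one, so most of the work
lies in \cite{Chen}. There one verifies Artin's criteria for the stack of all log
maps, shows that minimal maps form an open substack with a universal property,
controls their automorphisms, proves boundedness, and checks both halves of the
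valuative criterion. The construction of \cite{GS} has similar stages. Wise
\cite{Wise} has since proved algebraicity for arbitrary targets, again through
minimal objects. Properness in that generality \cite{ACMW} is obtained by
reduction to the earlier theorems.

In this note these stages are replaced by one identification. The log structure
of $Y$ is pulled back from a toric stack $\cA$, so it suffices to study maps to
$\cA$. Among ordinary maps from prestable curves to $\un\cA$, consider those
whose source is smooth and meets the boundary only at the markings. We prove that
\emph{the stack of log maps to $\cA$ is the normalization of the closure of this
locus} (Theorem \ref{Th:normalization}). A normalization is representable and
finite, so the theorem follows by base change.

The identification rests on two facts. First, the stack of log maps to $\cA$ has
toric charts, which one reads off from the dual graph (Proposition
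\ref{Prop:charts}). Second, on a generically smooth nodal curve over a normal
base, a function vanishing only along the boundary is locally a unit times a
monomial (Lemma \ref{Lem:monomial}). Together they show that the two stacks have
the same universal property among normal schemes. We also recover the extensions
in \cite{AC} to globally generated characteristic monoids and to families of
targets. The more general targets of \cite{GS,ACMW} are not treated.

The closest precedent for the method is the work of Holmes \cite{Holmes-DR} on
the double ramification cycle. He builds from toric charts a stack which is
universal among normal test objects on which the Abel--Jacobi section extends,
and observes, in characteristic zero, that the normalized closure of the section
has the same property. We carry this idea over to log maps. Maps to $\cA$ were
studied by Abramovich and Wise \cite{AW}, who proved that their stack is log
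smooth. Granting finiteness, Theorem \ref{Th:normalization} would follow from
their result. Our contribution is to prove it first and deduce finiteness. (For a
recent deduction in the other direction, from projective targets to the universal
one, see \cite[\S5.3]{Wang}.)

The ingredients also have precedents. The description of sections of $\ocM_C$ by
the dual graph is standard \cite{GS,CCUW,MW}, and our charts are a form of the
minimal, or basic, monoids of \cite{Chen,AC,GS}. Lemma \ref{Lem:monomial} follows
from \cite[Theorem 11.6]{KKato} when the base is log regular, and it is closely
related to the classification of vertical Cartier divisors in
\cite{Holmes-Neron}. Non-coherent direct image log structures are used as test
objects in \cite{MW,MoW}. None of the results mentioned so far is used in our
proofs.

We work over an algebraically closed field $k$ of any characteristic. Log
structures are taken in the \'etale topology, and fs means fine and saturated. We
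write $\un X$ for the scheme or stack underlying $X$, and $X^\circ$ for the open
locus where an fs log structure is trivial. Ordinary schemes and stacks carry the
trivial log structure.

\section{Logarithmic maps: the setting and the statement}

\subsection{Log curves}\label{ss:curves}
Let $\LogSch$ be the category of saturated (in particular integral) log schemes
over $k$. \emph{Test objects are not required to be coherent.} The representing
objects will all be fs, so our statements restrict to the usual ones on fs log
schemes.

Fix $g$ and $n$. Let $\fM$ be the smooth algebraic stack of $n$-pointed prestable
curves of genus $g$, with the log structure of its normal crossings boundary. A
\emph{log curve} $\pi:C\to S$ is the pullback of the universal log curve along a
log morphism $S\to\fM$. For fs $S$ this is the usual notion, by \cite{FKato}.

\'Etale locally, $\un C$ is either the affine line over $\un S$ with coordinate
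$z$, or a node $zw=t$ with $t$ a section of $\cM_S$. The log structure $\cM_C$ is
obtained from $\pi^*\cM_S$ by adjoining $z$ at a marking $z=0$, and by adjoining
$z,w$ subject to $zw=t$ at a node. Let $s$ be a geometric point of $S$ and put
$N=\ocM_{S,s}$. The stalks of $\ocM_C$ at an unmarked smooth point, a marking and
a node of $C_s$ are then
\begin{equation}\label{equ:stalks}
N,\qquad N\oplus\NN,\qquad
N\oplus_\NN\NN^2=\{(a,a')\in N^2\mid a'-a\in\ZZ\ell\}.
\end{equation}
Here $\ell\neq0$ is the class of $t$, called the \emph{length} of the node, and
$a,a'$ are the generizations to the two branches. The $\NN$-coordinate at a
marking is the \emph{contact order}.

\subsection{Logarithmic algebraic stacks}\label{ss:atlas}
A stack $\cF$ over $\LogSch$, for the strict \'etale topology, is a \emph{log
algebraic stack} if it is represented by an algebraic stack $\un\cF$, locally of
finite type over $k$, with an fs log structure. To prove this it suffices to give
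an \emph{atlas}: an fs log scheme $W$, locally of finite type, and a morphism
$W\to\cF$ whose base change to every $S$ is representable, strict, smooth and
surjective. Indeed, $W\times_\cF W\rightrightarrows W$ is then a strict smooth
groupoid, the log structure descends to the quotient of the underlying groupoid
\cite[Appendix A]{Olsson}, and this quotient represents $\cF$.

We call a morphism of log algebraic stacks \emph{finite} if the underlying
morphism is representable and finite.

\subsection{Stable logarithmic maps}
For a log scheme or log algebraic stack $Y$, let $\cK^{pre}(Y)$ be the stack over
$\LogSch$ of log curves $C\to S$ with a log morphism $C\to Y$. Let
$\un K^{pre}(\un Y)$ be the stack of ordinary prestable maps. It is algebraic and
locally of finite type if $\un Y$ is quasi-projective. If $\un Y$ is projective,
its open substack $\un K_{g,n}(\un Y,\beta)$ of stable maps of class $\beta$ is
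proper (see \cite{AO} for arbitrary characteristic).

Numerical data $\Gamma=(\beta,g,n,\bfc)$ include a choice $\bfc$ of contact
orders. In either of the forms considered in \cite{AC}, these data are locally
constant. They therefore define an open and closed substack
$\cK^{pre}_\Gamma(Y)\subset\cK^{pre}(Y)$. The locus in it where the underlying
map is stable is $\cK_\Gamma(Y)$.

An fs log scheme $Y$ is a \emph{generalized Deligne--Faltings pair} if, for some
sharp fs monoid $P$, there is a homomorphism $P\to\Gamma(Y,\ocM_Y)$ lifting
locally to a chart. We shall prove the following theorem of Abramovich and Chen
\cite[Corollary 3.10 and Proposition 3.13]{AC}, stated here so as to include
finiteness for prestable maps.

\begin{theorem}\label{Th:main}
Let $Y$ be an fs log scheme with $\un Y$ quasi-projective. Assume that $Y$ is a
generalized Deligne--Faltings pair or, more generally, that there is a surjection
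of sheaves $\NN^r\to\ocM_Y$. Then $\cK^{pre}(Y)$ is a log algebraic stack, and
\[\cK^{pre}(Y)\longrightarrow\un K^{pre}(\un Y)\]
is representable and finite.

In particular $\cK^{pre}_\Gamma(Y)$ and $\cK_\Gamma(Y)$ are log algebraic stacks,
and $\cK_\Gamma(Y)$ is representable and finite over $\un K_{g,n}(\un Y,\beta)$.
It is proper if $\un Y$ is projective.
\end{theorem}

\section{The stack of maps to the universal target}

\subsection{The universal target: setup}\label{ss:universal}
Fix a sharp fs monoid $P$. The group $P^{gp}$ is free. Put
\[\TT=\Spec k[P^{gp}],\qquad \cA=\cA_P=[\Spec k[P]/\TT],\]
with the toric log structure, so that $\cA^\circ$ is a point. A log morphism
$X\to\Spec k[P]$ is a homomorphism $P\to\cM_X$, and the lifts of a homomorphism
$P\to\ocM_X$ to $\cM_X$ form a $\TT$-torsor. Hence
\[\Hom(X,\cA)=\Hom(P,\Gamma(X,\ocM_X)),\]
and strict morphisms correspond to homomorphisms lifting locally to charts
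\cite[\S5]{Olsson}. We want to compare the stacks
\[\fL=\cK^{pre}(\cA)\qquad\text{and}\qquad\fP=\un K^{pre}(\un\cA).\]

An object of $\fP$ consists of a prestable curve, a $\TT$-torsor on it, and
sections $s_p$ of the associated line bundles $L_p$, for generators $p$ of $P$,
satisfying the finitely many defining relations of $P$. A $\TT$-torsor is a tuple
of line bundles, and line bundles on prestable curves form an algebraic stack
locally of finite type. Sections of a line bundle on a flat proper family are
represented by an affine scheme of finite type over the base \cite[7.7.6]{EGA},
and the relations are closed conditions. So $\fP$ is algebraic and locally of
finite type.

Let $\fD\subset\fP$ be the open substack where the curve is smooth and no $s_p$
vanishes on a whole fiber. It parametrizes smooth pointed curves
$(C,x_1,\dots,x_n)$ with a homomorphism $p\mapsto D_p$ from $P$ to the monoid of
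relative effective divisors. Given homomorphisms $c_1,\dots,c_n:P\to\NN$, the
equations $D_p=\sum_jc_j(p)x_j$ define a closed substack of $\fD$ isomorphic to
$\fM^\circ$. These substacks are disjoint. They form a locally finite family,
because $\sum_jc_j(p)=\deg D_p$ is locally constant. Their union is thus a smooth
locally closed substack
\[\fU\subset\fP.\]
Its geometric points are the maps from smooth curves which send every unmarked
point to $\cA^\circ$.

\begin{theorem}\label{Th:normalization}
The stack $\fL$ is a log algebraic stack, and $\un\fL\to\fP$ is the normalization
of the closure of $\fU$. In particular $\fL\to\fP$ is finite.
\end{theorem}

\subsection{The universal target: toric charts}
We use the standard local picture of $\fM$. It has a strict smooth cover by log
schemes $\Delta$, each equipped with an oriented graph $G=(V,E)$, a strict smooth
morphism $(t_e):\Delta\to\Spec k[\NN^E]$, and sections $\sigma_v$ ($v\in V$) of
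the curve avoiding nodes and markings, with the following property.
\begin{enumerate}
\item[$(*)$] The dual graph of each geometric fiber is obtained from $G$ by
contracting the edges for which $t_e$ is a unit. The section $\sigma_v$ meets the
component corresponding to $v$, and a remaining edge $e$ has length
$\ell_e=\bar t_e$.
\end{enumerate}
To obtain $\Delta$, take a smooth chart around a curve with dual graph $G$, with
$t_e$ the smoothing parameters. Localize until the $\sigma_v$ exist, the nodes
form disjoint sections over the divisors $t_e=0$ with ordered branches, and
$\Delta_I=\{t_e=0\text{ for }e\in I\}$ is connected for each $I\subset E$.
Separating the nodes in $I$ gives a flat proper family over $\Delta_I$ with
reduced fibers. The distribution of the $\sigma_v$ and of the branches among the
connected components of its fibers is therefore constant, and comparison with the
central fiber gives $(*)$.

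\begin{lemma}\label{Lem:PL}
Let $S\to\Delta$ be a log morphism, with log curve $C$. Taking the values
$a_v$ along the $\sigma_v$ and the contact orders $c_j$ identifies
$\Gamma(C,\ocM_C)$ with the monoid of tuples
\[(a_v)\in\Gamma(S,\ocM_S)^V,\qquad(c_j)\in\Gamma(S,\NN)^n\]
such that, for each edge $e:v\to v'$, we have $a_{v'}-a_v\in\ZZ\ell_e$ in every
stalk.
\end{lemma}

\begin{proof}
Both sides are the global sections of \'etale sheaves on $S$, so we compare
stalks. Proper base change for sheaves of sets \cite[XII, 5.1(i)]{SGA4} gives
$(\pi_*\ocM_C)_s=\Gamma(C_s,\ocM_C|_{C_s})$. By \eqref{equ:stalks}, an element of
this monoid consists of a contact order at each marking and a value on each
component, with values differing across each node by a multiple of its length. By
$(*)$ this is the stated description, since $\ell_e=0$ on contracted edges.
\end{proof}

\begin{proposition}\label{Prop:charts}
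The stack $\fL$ is a log algebraic stack, and $\un\fL$ is normal. The open
substack $\fL^\circ$ is dense, and its points are exactly those which map into
$\fU$.
\end{proposition}

\begin{proof}
Fix $\Delta$. By Lemma \ref{Lem:PL}, an $S$-point of $\Delta\times_\fM\fL$ is
described by a morphism $S\to\Delta$, homomorphisms
$a_v:P\to\Gamma(S,\ocM_S)$, and contact orders. A \emph{type} $\tau$ is a
collection of homomorphisms $c_e:P\to\ZZ$ for $e\in E$ and $c_j:P\to\NN$ for
$1\le j\le n$. Let $F_\tau\subset\Delta\times_\fM\fL$ be the subfunctor where the
contact orders are the $c_j$ and
\begin{equation}\label{equ:edge}
a_{v'}(p)=a_v(p)+c_e(p)\ell_e\qquad(e:v\to v',\ p\in P).
\end{equation}

The $F_\tau$ form an open cover. Indeed, given an $S$-point, the locus
$S_\tau\subset S$ where these conditions hold is open, as $P$ is finitely
generated. The $S_\tau$ cover $S$ by Lemma \ref{Lem:PL}. We must also check that
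a condition which fails at a point still fails after a non-strict base change.
Contact orders are unchanged by base change. The two sides of \eqref{equ:edge}
differ by a multiple of $\ell_e$, and a nonzero multiple of $\ell_e$ stays
nonzero, because log morphisms send nonunits to nonunits. So $S_\tau$ represents
the pullback of $F_\tau$.

In the lattice $(P^{gp})^V\oplus\ZZ^E$, write $p_v$ for $p$ placed in the summand
$v$. Let $Q_\tau$ be the saturation of the submonoid generated by
\[P^V\oplus\NN^E\qquad\text{and}\qquad
\pm\bigl(p_{v'}-p_v-c_e(p)\,e\bigr)\quad(e:v\to v',\ p\in P).\]
This is an fs monoid. Put
\[W_\tau=\Delta\times_{\Spec k[\NN^E]}\Spec k[Q_\tau].\]
For saturated $S$, a lift of $S\to\Delta$ to $W_\tau$ is a collection of
homomorphisms $m_v:P\to\Gamma(S,\cM_S)$ such that every
$m_{v'}(p)\,m_v(p)^{-1}t_e^{-c_e(p)}$ is a unit. This says precisely that the
classes $a_v=\bar m_v$ satisfy \eqref{equ:edge}. By Lemma \ref{Lem:PL}, $W_\tau$
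is therefore a $\TT^V$-torsor over $F_\tau$. As $\Delta$ and $\tau$ vary, the
$W_\tau$ form an atlas of $\fL$.

Each $W_\tau$ is strict and smooth over the normal toric variety
$\Spec k[Q_\tau]$. So it is normal and $W_\tau^\circ$ is dense. A point lies in
$W_\tau^\circ$ if and only if all $t_e$ and $m_v(p)$ are units there. This means
that the curve is smooth and its unmarked points map to $\cA^\circ$.
\end{proof}

\subsection{Log curves over a normal base}
Let $\un T$ be a normal scheme, locally of finite type over $k$, and let
$U\subset\un T$ be a dense open subset. The functions invertible on $U$ form a
saturated log structure $\cM_T\subset\cO_T$, which need not be coherent. We say
that $T$ \emph{has the log structure defined by $U$}. It has the following
property.
\begin{enumerate}
\item[$(**)$] For a log algebraic stack $\cZ$, a morphism $\un T\to\un\cZ$ sending
$U$ into $\cZ^\circ$ underlies exactly one log morphism $T\to\cZ$.
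\end{enumerate}
Indeed, the structure map $\cM_\cZ|_{\un T}\to\cO_T$ lands in the subsheaf
$\cM_T$.

\begin{lemma}\label{Lem:monomial}
Let $T$ be as above, let $\pi:C\to T$ be a log curve, and let $U'$ be the
complement of the markings in $\pi^{-1}(U)$. Then $\un C$ is normal, and $C$ has
the log structure defined by $U'$.
\end{lemma}

\begin{proof}
Since $\cM_C$ is trivial on $U'$, it maps to the sheaf of functions invertible on
$U'$. It suffices to show that this map is bijective on the stalk at each closed
point $x$. Let $R$ and $A$ be the henselian local rings at $\pi(x)$ and $x$. Then
$A$ is the henselization at the origin of
\[A_0=R[z]\qquad\text{or}\qquad A_0=R[z,w]/(zw-t),\quad 0\neq t\in\mathfrak m_R.\]
Both rings are normal, the second because it equals
$R[z^{\pm1}]\cap R[w^{\pm1}]$. So $A$ is a normal domain. Grade $A_0$ by
$\deg z=1$ and $\deg w=-1$. Its homogeneous elements are the products $a\mu$,
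where $a\in R$ and $\mu$ is a nonnegative power of $z$ or of $w$.

We first note that, for any prime $\fp\subset R$ and $D=R/\fp$, the henselization
of $D[z]$ at the origin is a domain, and so is that of $D[z,w]/(zw-t)$ if
$t\notin\fp$. Indeed, the normalization $D'$ of $D$ is finite over $D$, and it is
local because $D$ is a henselian domain. By flatness, each of the two rings
embeds in its base change to $D'$. This base change is the corresponding
henselization over $D'$, which is normal and local.

\emph{Surjectivity.} Let $h\in A$ be invertible on $U'$. We claim that each
height one prime $\fq\subset A$ containing $h$ is generated by homogeneous
elements of $A_0$. Put $\fp=\fq\cap R$. If $\fp=0$, then $\fq$ lies over $U$ but
not in $U'$. So it lies on a marking, and $\fq=(z)$. Suppose $\fp\neq0$. If $x$
is a node and $t\in\fp$, then $\fq$ contains $(\fp,z)$ or $(\fp,w)$. In the
remaining cases we use that $\fq$ contains $\fp A$. In each case the ideal named
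is nonzero, and prime by the preceding paragraph, so it equals $\fq$.

Consequently there is a homogeneous ideal $J\subset A_0$ with
$JA=\prod_\fq\fq^{\ord_\fq h}$. Since $A$ is normal and flat over $A_0$, taking
double duals gives
\[hA=(JA)^{\vee\vee}=J^{\vee\vee}A,\]
and the ideal $J^{\vee\vee}\subset A_0$ is again homogeneous. In a local ring,
every generating set of a nonzero principal ideal contains a generator. Hence
\[h=u\,a\,\mu\qquad\text{with }u\in A^*.\]
The element $a$ is invertible on $U$, because for $\fp$ in $U$ the prime $\fp A$
lies in $U'$. If $x$ is smooth and unmarked, then $\mu=1$, because the prime
$(z)$ lies in $U'$. So $h$ comes from $\cM_{C,x}$.

\emph{Injectivity.} Every element of $\cM_{C,x}$ has the form $ua\mu$, and its
image in $A$ determines $\mu$. At a marking, $\mu$ is detected by $\ord_{(z)}$.
At a node, choose a height one prime $\fp$ of $R$ containing $t$. Then $\mu$ is
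detected by $\ord_{(\fp,z)}-\ord_{(\fp,w)}$, which is zero on $R\setminus\{0\}$,
positive on $z$ and negative on $w$. The image then determines $aA$, hence $aR$
by faithful flatness. So two elements with the same image differ by a unit of
$A$, and this unit is $1$ because $A$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:normalization}]
Let $\fN$ be the normalization of the reduced closure of $\fU$ in $\fP$. The
morphism $\fN\to\fP$ is representable and finite. It is an isomorphism over
$\fU$, since $\fU$ is smooth and locally closed.

Call an algebraic stack over $\fP$ \emph{nondegenerate} if it is normal, locally
of finite type over $k$, and has a dense open substack mapping into $\fU$. Both
$\fN$ and $\un\fL$ are nondegenerate, the latter by Proposition
\ref{Prop:charts}. We show that each is final among nondegenerate stacks, which
proves that they are isomorphic over $\fP$. By smooth descent it suffices to
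consider a nondegenerate \emph{scheme} $\un T$, with a dense open $U$ mapping
into $\fU$. We must show that $\un T\to\fP$ has a lift to each of the two stacks,
unique up to unique isomorphism.

The morphism $\un T\times_\fP\fN\to\un T$ is finite and is an isomorphism over
$U$. As $\un T$ is normal, it has exactly one section. This settles the case of
$\fN$.

Give $\un T$ the log structure defined by $U$. By Proposition \ref{Prop:charts},
any lift $\un T\to\un\fL$ sends $U$ into $\fL^\circ$. By $(**)$, such lifts are
therefore the same as log morphisms $T\to\fL$ over $\fP$. By the definition of
$\fL$, to give one of these is to enhance the given morphisms
\[\un T\to\un\fM\qquad\text{and}\qquad\un C\to\un\cA\]
to log morphisms. The first sends $U$ into $\fM^\circ$, so by $(**)$ it has
exactly one enhancement. The resulting log curve has the log structure defined by
$U'$, by Lemma \ref{Lem:monomial}. The second morphism sends $U'$ into
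$\cA^\circ$, so by $(**)$ it too has exactly one enhancement.
\end{proof}

\section{The stacks of maps to Deligne--Faltings pairs}

\subsection{The generalized Deligne--Faltings case}\label{ss:DF}
Let $Y$ be a generalized Deligne--Faltings pair. By \S\ref{ss:universal} there is
a strict morphism $Y\to\cA$, which means that $Y=\un Y\times_{\un\cA}\cA$. A log
map to $Y$ is thus an ordinary map to $\un Y$ together with a log enhancement of
its composite with $\un Y\to\un\cA$. In other words, the square
\begin{equation}\label{diag:base-change}
\vcenter{\xymatrix{
\cK^{pre}(Y)\ar[r]\ar[d]&\fL\ar[d]\\
\un K^{pre}(\un Y)\ar[r]&\fP
}}
\end{equation}
is cartesian. The bottom row has trivial log structures. So $\cK^{pre}(Y)$ is
represented by $\un K^{pre}(\un Y)\times_\fP\un\fL$, with the log structure pulled
back from $\fL$. The left arrow is finite by Theorem \ref{Th:normalization}. This
proves Theorem \ref{Th:main} for generalized Deligne--Faltings pairs.\qed

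\begin{remark}
The formal statement \cite[Theorem 2.6]{AC}, that spaces of sections commute with
finite limits of targets, is the identity
$\Hom_X(X_S,\varprojlim Z_\alpha)=\varprojlim\Hom_X(X_S,Z_\alpha)$ defining a
limit. The square \eqref{diag:base-change} is the only instance of this principle
that we need.
\end{remark}

\subsection{The globally generated case}\label{ss:generated}
We now prove the remaining case of Theorem \ref{Th:main}. The idea of imposing
relations along sections of the curve is taken from \cite[Proposition 3.13]{AC}.

A surjection $\NN^r\to\ocM_Y$ defines a morphism $Y\to\cA_{\NN^r}$. Let $Y'$ be
$\un Y$ with the log structure pulled back from $\cA_{\NN^r}$. Then
\S\ref{ss:DF} applies to $Y'$, and $\cM_{Y'}\to\cM_Y$ is surjective. Put
\[\cR=\ker(\cM_{Y'}^{gp}\to\cM_Y^{gp}).\]
A log morphism to $Y'$ factors through $Y$ if and only if it kills $\cR$, and the
factorization is unique. Near a geometric point $y$, the surjection
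$\NN^r\to\ocM_{Y,y}$ is a chart for $Y\to Y'$, and the kernel of
$\ZZ^r\to\ocM^{gp}_{Y,y}$ generates $\cR$. So $\cR$ is locally generated by
finitely many sections.

Take a strict smooth cover of $\cK^{pre}(Y')$ by log schemes $S$ of finite type.
We may assume that the curve $C\to S$ has sections $\sigma_1,\dots,\sigma_d$
which avoid nodes and markings and meet every component of every geometric fiber.
These are log sections, since $\pi$ is strict along them. By \S\ref{ss:atlas}, it
suffices to show that the subfunctor of $S$ on which $f:C\to Y'$ kills $\cR$ is
an fs log scheme finite over $S$. We impose three necessary conditions in turn,
each time replacing $S$ by the result. The last condition is also sufficient.

\emph{(1) The morphisms $f\sigma_i$ factor through $Y$.} This is represented by
the saturated fiber product $S\times_{(Y')^d}Y^d$. It is fs and finite over $S$,
because $\un Y=\un{Y'}$ and the integralization and saturation of a coherent log
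scheme are finite over it \cite[III.2.1]{Ogus}.

\emph{(2) The homomorphism $f^{-1}\cR\to\ocM_C^{gp}$ is zero.} Its vanishing locus
is open and contains the $\sigma_i$, so it contains the generic points of all
fibers. By \eqref{equ:stalks}, it remains only to require that sections of $\cR$
have contact order zero at the markings. Contact orders are locally constant and
unchanged by base change, so this defines an open and closed subscheme of $S$.

\emph{(3) The resulting homomorphism $f^\flat:f^{-1}\cR\to\cO_C^*$ is trivial.}
The functions $f^\flat(m)-1$ generate a coherent ideal $\cI$, and we require that
$\cI\to\cO_C$ pull back to zero. Locally on $S$, choose a sufficiently ample line
bundle $H$ and global sections generating $\cI\otimes H$. They are sections of
the vector bundle $\pi_*H$, whose formation commutes with base change. Their
common zero scheme in $S$ represents the condition.

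This completes the proof of Theorem \ref{Th:main}.\qed

\subsection{The minimal monoids}\label{ss:minimal}
A log map over $S$ is called \emph{minimal} if $S\to\cK^{pre}(Y)$ is strict. The
notion played no part above, but the charts describe it. Let $Y$ be a generalized
Deligne--Faltings pair, and take a $k$-point of $\cK^{pre}(Y)$ with dual graph
$G$ and type $\tau$. The top arrow of \eqref{diag:base-change} is strict, so the
characteristic monoid at this point is the quotient of $Q_\tau$ by the face of
elements which become units. A face is determined by the generators it contains,
and no $t_e$ is a unit at this point. So this face is the smallest one containing
the $p_v$ with $a_v(p)=0$. One recovers the description by edge and vertex
equations of \cite[\S4]{AC}.

\begin{remark}
Proposition 3.13 of \cite{AC} also asserts that $\cK^{pre}(Y)\to\cK^{pre}(Y')$
induces a surjection of log structures on the stable locus. Steps (1)--(3) show
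that the log structure of $\cK^{pre}(Y)$ is the \emph{saturation} of the image,
and the assertion has to be read in this sense.

For example, let $P=\langle p_1,p_2,p_3\mid p_1+p_3=2p_2\rangle$. Take a log map
$C\to\cA_P$ over a log point, with a single edge $e:v\to v'$, slopes
$c_e(p_i)=-2,0,2$, and all $a_v(p_i)$, $a_{v'}(p_i)$ nonzero. Let $Y$ be $\un C$
with the log structure pulled back from $\cA_P$, and define $Y'$ by $\NN^3\to P$.
The minimal monoid of the stable map $C\to Y'$ is free on $y_1=(p_1)_{v'}$,
$y_2=(p_2)_v$, $y_3=(p_3)_v$ and $e$. For $C\to Y$ one adds the relation
$y_1+y_3=2(y_2-e)$, and saturation adjoins the new element $y_2-e$.
\end{remark}

\section{The case of a family of targets}

\subsection{Log maps over a base}
Let $\rho:X\to B$ be a morphism of fs log schemes of finite type over $k$, with
$\un\rho$ projective, and assume that there is a surjection $\NN^r\to\ocM_X$. We
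take $\un B$ affine, since the assertions below are local on $B$. An object of
$\cK^{pre}(X/B)$ over $S$ is a log curve $\pi:C\to S$ with log morphisms
$f:C\to X$ and $\phi:S\to B$ such that $\rho f=\phi\pi$. This case reduces to
Theorem \ref{Th:main} by the following familiar maximum principle (compare
\cite{MoW}).

\begin{lemma}\label{Lem:maximum}
For every log curve $\pi:C\to S$ we have $\pi_*\cM_C=\cM_S$.
\end{lemma}

\begin{proof}
The map $\cM_S\to\pi_*\cM_C$ is injective, since $\pi$ locally has log sections.
Let $m$ be a section of $\cM_C$. On a geometric fiber, choose a component $C_v$
on which the value $a_v$ of $\bar m$ is minimal for the partial order of
$\ocM_{S,s}$, and lift $a_v$ to $\tilde a\in\cM_{S,s}$. By \eqref{equ:stalks} and
minimality, $m/\tilde a$ lies in $\cM_{C_s}$ at every point of $C_v$. It defines
a regular function on the complete curve $C_v$ which is generically invertible,
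hence a nonzero constant. So $m/\tilde a$ is a unit along $C_v$. Thus the contact
orders on $C_v$ vanish, and the adjacent components have the same value $a_v$.

By connectedness, $\bar m$ is constant on each fiber. By Lemma \ref{Lem:PL} it is
pulled back from $S$. Locally on $S$ we may then divide $m$ by a section of
$\cM_S$ to obtain a unit, and $\pi_*\cO_C^*=\cO_S^*$.
\end{proof}

\begin{proposition}[{cf.\ \cite[\S5]{AC}}]
There is an isomorphism
\[\cK^{pre}(X/B)\cong
\cK^{pre}(X)\times_{\un K^{pre}(\un X)}\un K^{pre}(\un X/\un B).\]
Hence $\cK^{pre}(X/B)$ is a log algebraic stack, strict over $\cK^{pre}(X)$ and
finite over $\un K^{pre}(\un X/\un B)$. Its substack $\cK_{g,n}(X/B,\beta)$ of
stable maps of class $\beta$ is proper over $\un B$.
\end{proposition}

\begin{proof}
An object of the right side is a log map $f:C\to X$ with a morphism
$\un\phi:\un S\to\un B$ such that $\un\rho\,\un f=\un\phi\,\un\pi$. By adjunction
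and Lemma \ref{Lem:maximum}, $(\rho f)^\flat$ corresponds to a homomorphism
$\un\phi^{-1}\cM_B\to\pi_*\cM_C=\cM_S$, compatible with the maps to
$\pi_*\cO_C=\cO_S$. This is the unique enhancement $\phi$ of $\un\phi$ with
$\rho f=\phi\pi$. The other assertions follow from Theorem \ref{Th:main} and the
properness of $\un K_{g,n}(\un X/\un B,\beta)$ over $\un B$ \cite{AO}.
\end{proof}

\end{document}
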